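\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\PM}{\operatorname{pm}}
\newcommand{\op}{\mathsf{o}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\SP}{\#\mathsf{P}}

\title[Universality of Coefficients of Catalan States]{Coefficients of Catalan States of Lattice Crossing: \\ Universality and a Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

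\begin{abstract}
M.K.~Dabkowski, C.~Li, and J.H.~Przytycki asked for closed-form formulas for the coefficients $C(A)$ of Catalan states $C$ of the lattice crossing $L(m,n)$. We show that the number of perfect matchings of an arbitrary bipartite graph can be read off from these coefficients modulo primes. It follows that evaluating $C(A)$ is $\SP$-hard at every non-zero algebraic number $A$, so no general formula for $C(A)$ can be evaluated in polynomial time unless $\mathsf{FP} = \SP$. Hardness appears as soon as returns are allowed on two opposite sides, and for all remaining states we give a polynomial-time formula. As an application, we prove that coefficients in the product of two simple closed curves in the Kauffman bracket skein algebra are $\SP$-hard to compute, even for planar surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

In 2000, C.~Frohman and R.~Gelca \cite{FG} described multiplication in the Kauffman Bracket Skein Algebra (KBSA) of the torus by their product-to-sum formula, and formulas for other surfaces have been sought since then. R.P.~Bakshi et al.\ \cite{BMPSW} obtained an algorithm and some closed formulas for the four-holed sphere. P.~Bousseau \cite{Bou}, and T.~Mandel and F.~Qin \cite{MQ}, expressed structure constants through scattering diagrams, and S.~Wang and H.~Wong \cite{WW} found a polynomial-time algorithm for the one-holed torus. Locally, a product of two multicurves is a lattice crossing $L(m,n)$, i.e., $n$ parallel strands passing over $m$ parallel strands. In 2015, M.K.~Dabkowski, C.~Li, and J.H.~Przytycki \cite{DLP} asked for closed-form formulas for the coefficients $C(A)$ of its Catalan states, and they found such formulas for states without returns. Dabkowski and Przytycki \cite{DP} expressed $C(A)$ by the recursively defined plucking polynomial when one side of $C$ has no returns. Dabkowski and C.~Wu reduced the general problem to this case by $\Theta_{A}$-state expansions \cite{DW1}. In \cite{DW2} they proved two theorems that shorten the computation for special states, and they found formulas for all states of $L(m,3)$.

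In this paper we answer the question of \cite{DLP} in the negative, in the sense of computational complexity. We prove that evaluating $C(A)$ is $\SP$-hard at \emph{every} non-zero algebraic number $A$, already for states with neither top nor bottom returns. Unless $\mathsf{FP} = \SP$, this excludes any general formula that can be evaluated in polynomial time, for instance an explicit product of Gaussian polynomials, a determinant of such products, or a sum of them over a bounded number of indices of polynomial range. We also determine where the difficulty begins: if no two opposite sides of $C$ both carry returns, then $C(A)$ is given by a formula that takes polynomial time. Hardness passes to structure constants of KBSAs and to multiplicities in tensor products of two simple modules over quantum affine $\mathfrak{sl}_{2}$.

The closest earlier hardness result is the theorem of F.~Jaeger, D.L.~Vertigan, and D.J.A.~Welsh \cite{JVW} that the Jones polynomial is $\SP$-hard to evaluate outside eight points. There the instance is encoded in the link. Here the tangle depends only on $m$ and $n$, so the instance has to be encoded in a crossingless diagram, and there are no exceptional points, not even $A = \pm 1$. The idea of building a separate instance for each prime $p$, from pieces of size close to $p$, comes from work on linear extensions by G.~Brightwell and P.~Winkler \cite{BrW} and by S.~Dittmer and I.~Pak \cite{DiP}.

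Here is the plan. Section~\ref{s:pre} fixes notation and recalls the results we use. In Section~\ref{s:ct}, we write $C(A)$ as a constant term for a class of states that we call lateral (Theorem~\ref{thm:ct}), and we deduce a congruence for their cables. Section~\ref{s:univ} contains the \emph{Universality Theorem} (Theorem~\ref{thm:univ}). Its proof treats the left and right returns of $C$ as two stacks of a machine which, modulo a prime, multiplies and differentiates polynomials. In Section~\ref{s:dich}, we derive the \emph{Dichotomy Theorem} (Theorem~\ref{thm:dich}) and show that, under the counting exponential-time hypothesis, the cost of computing $C(A)$ must grow exponentially with $n$. Products of curves on surfaces are treated in Section~\ref{s:curves}.

\section{Preliminaries}
\label{s:pre}

Fix a rectangle with points $x_{1},\ldots,x_{n}$ on its top side and $x'_{1},\ldots,x'_{n}$ on its bottom side, numbered from the left, and with points $y_{1},\ldots,y_{m}$ on its left side and $y'_{1},\ldots,y'_{m}$ on its right side, numbered from the top. We say that $y_{i}$ and $y'_{i}$ lie in \emph{row} $i$. A \emph{Catalan state} is a system of $m+n$ disjoint arcs in the rectangle that join these points in pairs, and $\Cat(m,n)$ is the set of all such states. A \emph{return} is an arc with both ends on one side. The \emph{lattice crossing} $L(m,n)$ consists of the segments $x_{j}x'_{j}$ placed over the segments $y_{i}y'_{i}$. Catalan states form a basis of the relative Kauffman bracket skein module \cite{Prz}, and the \emph{coefficients} $C(A) \in \mathbb{Z}[A^{\pm 1}]$ are defined by
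\begin{equation*}
L(m,n) = \sum_{C \in \Cat(m,n)} C(A) \, C.
\end{equation*}
The positive smoothing of a crossing has weight $A$ and joins north to east and south to west. The negative smoothing has weight $A^{-1}$, and a trivial circle equals $-A^{2}-A^{-2}$. Reflecting $C$ in a horizontal or a vertical line, or rotating it by $\pi/2$, changes $C(A)$ to $C(A^{-1})$. Throughout, $q = A^{4}$.

We recall the row expansion of \cite[Proposition~3.11]{DW1} in the form we need. Smooth the crossings in row $m$ according to signs $\varepsilon \in \{\pm 1\}^{n}$. No circle appears. Whenever $(\varepsilon_{j},\varepsilon_{j+1}) = (1,-1)$, two neighboring vertical strands are joined, and the resulting arc slides over the other rows to become a top return. If this happens $t$ times, we obtain $L(m-1,n-2t)$ together with $t$ top returns and $t+1$ arcs that join neighbors in the list $y_{m},x'_{1},\ldots,x'_{n},y'_{m}$. The other points of this list serve as the new bottom points. Hence
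\begin{equation}
\label{eqn:row}
C(A) = \sum_{\varepsilon} A^{\varepsilon_{1}+\cdots+\varepsilon_{n}} \, C_{\varepsilon}(A),
\end{equation}
where the sum is over those $\varepsilon$ for which $C$ contains these $2t+1$ arcs, and $C_{\varepsilon} \in \Cat(m-1,n-2t)$ is obtained by deleting them.

As an input to an algorithm, $C$ is given by the list of its arcs, so ``polynomial time'' means polynomial in $m+n$. Hardness refers to polynomial-time Turing reductions. For a fixed algebraic number $\omega \neq 0$ of degree $d$, to \emph{evaluate} $C(\omega)$ is to find its rational coordinates in the basis $1,\omega,\ldots,\omega^{d-1}$. The counting exponential-time hypothesis $\#\mathsf{ETH}$ asserts that, for some $\epsilon > 0$, satisfying assignments of $3$-CNF formulas in $N$ variables cannot be counted in time $O(2^{\epsilon N})$. Let $\PM(G)$ be the number of perfect matchings of a graph $G$.

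\begin{theorem}[\cite{Val}]
\label{thm:valiant}
Computing $\PM(G)$ for bipartite graphs $G$ is $\SP$-hard.
\end{theorem}

\begin{theorem}[\cite{Cur}, Theorem~1.1]
\label{thm:eth}
Under $\#\mathsf{ETH}$, no algorithm computes $\PM(G)$ in time $2^{o(N)}$ for bipartite graphs with $N$ vertices and $O(N)$ edges.
\end{theorem}

\section{Constant Term Formula}
\label{s:ct}

Let $C \in \Cat(m,n)$ have no top returns. Exactly $m$ of its arcs avoid the top side, and we call them \emph{lower arcs}. Number the points $y_{1},\ldots,y_{m},x'_{1},\ldots,x'_{n},y'_{m},\ldots,y'_{1}$ by $1,\ldots,2m+n$, and let $\lambda(c) < \rho(c)$ be the numbers of the ends of a lower arc $c$. We say that $c'$ is \emph{inside} $c$ if $\lambda(c) < \lambda(c') < \rho(c') < \rho(c)$, and that $c'$ \emph{precedes} $c$ if $\rho(c') < \lambda(c)$. The lower arcs form a rooted forest, in which the descendants of $c$ are the arcs inside $c$. Let $h(c)$ be one plus the number of these descendants, and put
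\begin{equation*}
\eta(C) = m(m+n+1) - 2\sum_{c} \lambda(c),
\end{equation*}
where the sum is over all lower arcs.

\begin{definition}
\label{def:lateral}
A Catalan state is \emph{lateral} if it has no top returns, no bottom returns, and no arcs joining opposite sides.
\end{definition}

The upper end of each lower arc of a lateral state is on the left or on the right side. This divides the lower arcs into the set $\mathcal{L}$ of \emph{left arcs} and the set $\mathcal{R}$ of \emph{right arcs}. Mark these upper ends by the letter $\op$ and all other points of the two sides by $\cl$. Reading downwards, we get a \emph{left word} and a \emph{right word}, both of length $m$, which together contain $m$ letters $\op$. Conversely, any two such words come from a unique lateral state. To find it, match the letters of each word as opening and closing parentheses, join the unmatched letters $\cl$ to the top, and join the unmatched letters $\op$ to the bottom. In particular, $n$ is the number of unmatched letters $\cl$.

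Cut each word, in any way, into non-empty \emph{blocks} of the form $\cl^{a}\op^{b}$. Attach variables $z_{1},\ldots,z_{k}$ to the left blocks and $w_{1},\ldots,w_{l}$ to the right blocks, from top to bottom. Write $z(i)$ and $w(i)$ for the variables of the two blocks that meet row $i$. For $c \in \mathcal{L}$, let $z_{c}^{+}$ and $z_{c}^{-}$ be the variables of the blocks containing its upper and lower ends, with $z_{c}^{-} = 0$ if $c$ ends on the bottom. Define $w_{c}^{\pm}$ for $c \in \mathcal{R}$ in the same way. The two ends of an arc never lie in one block. All fractions below are expanded in the ratios $z_{i+1}/z_{i}$ and $w_{i+1}/w_{i}$, and $\CT$ denotes the constant term. Put
\begin{equation*}
\langle F \rangle = \CT \frac{F}{\prod_{i<k}(1-z_{i+1}/z_{i}) \prod_{i<l}(1-w_{i+1}/w_{i})}.
\end{equation*}
Call a finite sequence of integers \emph{balanced} if its partial sums are non-negative and its total is zero. Then $\langle F \rangle$ is the sum of the coefficients of those monomials of $F$ whose $z$-exponents and $w$-exponents both form balanced sequences.

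\begin{theorem}
\label{thm:ct}
Let $C \in \Cat(m,n)$ be a lateral state with $s$ left arcs, and let $\nu$ be the number of pairs of right arcs neither of which is inside the other. For every choice of blocks,
\begin{equation}
\label{eqn:ct}
C(A) = A^{\eta(C)+4\nu-2s(s+1)} \left\langle \frac{\prod_{i=1}^{m} \big(q^{i}z(i)+w(i)\big)}{\prod_{c \in \mathcal{L}} \big(z_{c}^{+}-q^{h(c)}z_{c}^{-}\big) \prod_{c \in \mathcal{R}} \big(w_{c}^{+}-q^{-h(c)}w_{c}^{-}\big)} \right\rangle .
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first one restates the plucking formula \cite[Theorem~3.4]{DP} with an explicit power of $A$ (for this power, compare \cite[Section~4]{DW2}). Define the \emph{deadline} of a lower arc $c$ by
\begin{equation*}
d(c) = \min\{\lambda(c),\ 2m+n+1-\rho(c),\ m\}.
\end{equation*}
For a lateral state, this is the row of the upper end of $c$. A \emph{schedule} is a bijection $\tau$ from the set of lower arcs to $\{1,\ldots,m\}$ such that $\tau(c) \leq d(c)$ for all $c$, and $\tau(c) < \tau(c')$ whenever $c'$ is inside $c$. Let $\inv(\tau)$ be the number of pairs $(c',c)$ such that $c'$ precedes $c$ and $\tau(c') > \tau(c)$.

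\begin{lemma}
\label{lem:schedule}
If $C \in \Cat(m,n)$ has no top returns, then $C(A) = A^{\eta(C)} \sum_{\tau} q^{\inv(\tau)}$, where $\tau$ runs over all schedules.
\end{lemma}

\begin{proof}
Only sequences $\varepsilon$ consisting of $b$ negative signs followed by $n-b$ positive signs contribute to \eqref{eqn:row}. Such a sequence has weight $A^{n-2b}$. It deletes one arc, which joins two neighbors in the list $y_{m},x'_{1},\ldots,x'_{n},y'_{m}$ and has $b$ points of this list before it. The state $C_{\varepsilon}$ again has no top returns.

Apply \eqref{eqn:row} to the rows $j = m,m-1,\ldots,1$, and set $\tau(c) = j$ if $c$ is deleted at row $j$. The list for row $j$ consists of the points numbered $j,\ldots,2m+n+1-j$ that have not been deleted. Thus $c$ can be deleted at row $j$ exactly when $j \leq d(c)$ and all arcs inside $c$ are already gone. The last state is $L(0,n)$, whose coefficient is $1$. So the terms of the expansion correspond to schedules. If $\tau(c) = j$, then the value of $b$ at row $j$ is
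\begin{equation*}
\lambda(c) - j - 2\,\#\{c' \mid c' \ \text{precedes}\ c \ \text{and}\ \tau(c') > j\}.
\end{equation*}
Adding the exponents $n-2b$ over all rows gives $\eta(C) + 4\inv(\tau)$.
\end{proof}

The second lemma passes from schedules to their Lehmer codes. The resulting tree labelings are of the kind used by A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS}. Forests without deadlines were treated by A.~Bj\"orner and M.~Wachs \cite{BjW}.

\begin{lemma}
\label{lem:code}
Let $c_{1},\ldots,c_{s}$ be the vertices of a rooted forest, listed so that each vertex is immediately followed by all its descendants. Let $d_{1} \leq \cdots \leq d_{s}$, and let $S$ be a set of $s$ positive integers. Consider bijections $\tau$ from the forest to $S$ which increase from parents to children and satisfy $\tau(c_{t}) \leq d_{t}$ for all $t$. The rule
\begin{equation*}
\kappa(c_{t}) = \#\{t' > t \mid \tau(c_{t'}) < \tau(c_{t})\}
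\end{equation*}
is a bijection from these $\tau$ to the integer labelings $\kappa$ which weakly increase from parents to children and satisfy
\begin{equation}
\label{eqn:capacity}
0 \leq \kappa(c_{t}) \leq |S \cap [1,d_{t}]| - t \quad \text{for all}\ t.
\end{equation}
\end{lemma}

\begin{proof}
Arbitrary bijections $\tau$ correspond to labelings with $0 \leq \kappa(c_{t}) \leq s-t$. Namely, $\tau(c_{t})$ is the $(\kappa(c_{t})+1)$-st smallest element of $S$ not used by $c_{1},\ldots,c_{t-1}$. Suppose that $\tau$ satisfies the required conditions on $c_{1},\ldots,c_{t-1}$. All values used so far are at most $d_{t}$, so $\tau(c_{t}) \leq d_{t}$ is equivalent to the inequality in \eqref{eqn:capacity}. If $c_{r}$ is the parent of $c_{t}$, then $c_{r+1},\ldots,c_{t-1}$ are descendants of $c_{r}$ and have larger values than $c_{r}$. Hence exactly $\kappa(c_{r})$ unused elements of $S$ are smaller than $\tau(c_{r})$, and $\tau(c_{t}) > \tau(c_{r})$ is equivalent to $\kappa(c_{t}) \geq \kappa(c_{r})$. The lemma follows by induction on $t$.
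\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ct}]
Group the schedules according to $S = \tau(\mathcal{L})$. Every left arc precedes every right arc, so mixed pairs contribute $\sum_{i \in S} i - s(s+1)/2$ to $\inv(\tau)$.

List the left arcs by their deadlines and apply Lemma~\ref{lem:code}. Let $g(c) \geq 0$ be the difference between $\kappa(c)$ and the label of the parent of $c$, with $g(c) = \kappa(c)$ for a root. Pairs of left arcs contribute $\sum \kappa(c) = \sum g(c)h(c)$ to $\inv(\tau)$. For $0 \leq i \leq m$, put
\begin{equation*}
f(i) = |S \cap [1,i]| - \#\{c \in \mathcal{L} \mid d(c) \leq i\} - \sum_{c} g(c),
\end{equation*}
where the last sum is over the left arcs with $d(c) \leq i$ which end below row $i$. Condition \eqref{eqn:capacity} says that $f(i) \geq 0$ whenever the $i$-th letter of the left word is $\op$. Now $f(0) = 0$, while $f(i) \geq f(i-1)$ at a letter $\cl$ and $f(i) \leq f(i-1)$ at a letter $\op$. Therefore \eqref{eqn:capacity} is equivalent to $f(i) \geq 0$ for all $i$, and also to $f(i) \geq 0$ for the last row $i$ of each block. For $i = m$, this says that $g$ vanishes on the arcs ending on the bottom.

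On the other hand, expand each left denominator in \eqref{eqn:ct} as
\begin{equation*}
\frac{1}{z_{c}^{+}-q^{h(c)}z_{c}^{-}} = \sum_{g(c) \geq 0} q^{g(c)h(c)} \, (z_{c}^{-})^{g(c)} (z_{c}^{+})^{-g(c)-1},
\end{equation*}
where only $g(c) = 0$ occurs if $c$ ends on the bottom. In the numerator, choose the summand $q^{i}z(i)$ exactly for $i \in S$. In the resulting monomial, the exponents of $z_{1},\ldots,z_{j}$ add up to $f(i)$, where $i$ is the last row of the $j$-th block. So the $z$-exponents are balanced if and only if $|S| = s$ and \eqref{eqn:capacity} holds.

The same argument applies to the right arcs and the complement of $S$. Among right arcs that are not nested, the order of deadlines is opposite to the order of precedence. Hence pairs of right arcs contribute $\nu - \sum g(c)h(c)$ to $\inv(\tau)$. Formula \eqref{eqn:ct} now follows from Lemma~\ref{lem:schedule}.
\end{proof}

\begin{example}
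Let both words of $C \in \Cat(6,4)$ be $\cl\cl\op \cdot \cl\op\op$, cut into two blocks as shown. Then $\eta(C) = -26$, $s = 3$, $\nu = 2$, and
\begin{equation*}
C(A) = A^{-42} \left\langle \frac{\prod_{i=1}^{3}(q^{i}z_{1}+w_{1}) \prod_{i=4}^{6}(q^{i}z_{2}+w_{2})}{(z_{1}-qz_{2})\,z_{2}^{2}\,(w_{1}-q^{-1}w_{2})\,w_{2}^{2}} \right\rangle = A^{-14}(1+q+q^{2})^{2}(1+q+q^{2}+q^{3}).
\end{equation*}
\end{example}

Let $C^{(\ell)} \in \Cat(\ell m,\ell n)$ be obtained from $C$ by replacing each arc by $\ell$ parallel copies. The following identity is in the spirit of the $q$-Lucas theorem and of the cancellations at roots of unity found by F.~Bonahon and H.~Wong \cite{BoW}.

\begin{corollary}
\label{cor:cable}
Let $C$ be a lateral state, and let $\omega$ be an element of a field such that $\omega^{4}$ has multiplicative order $\ell$. Then, in this field,
\begin{equation*}
C^{(\ell)}(\omega) = \pm\, \omega^{j} \, C(1),
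\end{equation*}
where the sign and the integer $j$ can be found in time polynomial in $\ell(m+n)$.
\end{corollary}

\begin{proof}
Use single letters as blocks for $C$, and the corresponding groups of $\ell$ letters as blocks for $C^{(\ell)}$. The $\ell$ copies of a row have consecutive numbers, and the $\ell$ copies of an arc have consecutive values of $h$. If $i$ runs over $\ell$ consecutive integers and $q = \omega^{4}$, then
\begin{equation*}
\prod_{i} (z-q^{\pm i}z') = z^{\ell}-(z')^{\ell} \quad \text{and} \quad \prod_{i} (q^{i}z+w) = (-1)^{\ell-1}z^{\ell}+w^{\ell}.
\end{equation*}
Apart from the signs $(-1)^{\ell-1}$, the fraction in \eqref{eqn:ct} for $C^{(\ell)}$ is therefore the fraction for $C$ at $q = 1$, with every variable raised to the power $\ell$. Multiplying a sequence by $\ell$ does not affect whether it is balanced. Finally, in each term that contributes, the $z$-summand is chosen in exactly $s$ factors of the numerator, where $s$ is the number of left arcs of $C$. So the signs give the common factor $(-1)^{(\ell-1)s}$.
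\end{proof}

\section{Universality Theorem}
\label{s:univ}

In this section, we show that coefficients of lateral states encode all permanents of $0$--$1$ matrices.

\begin{theorem}[Universality Theorem]
\label{thm:univ}
Let $G$ be a bipartite graph with $e \geq 1$ edges, with parts of equal size, and without isolated vertices. Let $p > 6e+17$ be a prime. In time polynomial in $p$, one can construct a lateral state $C \in \Cat(m,n)$, with $m$ even and $n = p+6e+15$, and an integer $\theta$ not divisible by $p$, such that
\begin{equation*}
C(1) \equiv \theta \, \PM(G) \pmod{p}.
\end{equation*}
\end{theorem}

We pass from $G$ to $C$ in four steps. First, we compute $\PM(G)$ by operations on polynomials which involve only neighboring variables (Lemma~\ref{lem:procedure}). We reduce these operations to four gates (Lemma~\ref{lem:circuit}), and the gates to a program for two stacks (Lemma~\ref{lem:program}). Finally, we turn the program into a pair of words (Lemma~\ref{lem:state}). All constructions are explicit, and the signs and powers of $2$ that appear are obtained along with them.

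\begin{definition}
\label{def:procedure}
A \emph{procedure} transforms a polynomial in an ordered list of variables. It starts with the polynomial $1$ and the empty list, and applies a sequence of the following operations:
\begin{enumerate}
\item[i)] insert a new variable anywhere in the list,
\item[ii)] identify two neighboring variables,
\item[iii)] multiply by the difference of two neighboring variables,
\item[iv)] differentiate with respect to a variable.
\end{enumerate}
The \emph{degree} at a given stage is the number of multiplications minus the number of differentiations made so far. We require that the final degree be $0$, so that the result is an integer, called the \emph{value}. The procedure has \emph{size at most} $\sigma$ if the number of variables plus the degree never exceeds $\sigma$.
\end{definition}

\begin{lemma}
\label{lem:procedure}
For $G$ as in Theorem~\ref{thm:univ}, one can construct in polynomial time a procedure of size at most $3e+4$ with value $\theta_{0} \PM(G)$, where $\theta_{0}$ is a known non-zero integer with no prime factor larger than $\max\{2,e\}$.
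\end{lemma}

\begin{proof}
We first show how to exchange neighboring variables $u,v$ in a polynomial of degree at most one in each of them. Put $X = (u-v)\partial_{u}$ and $Y = (v-u)\partial_{v}$. For any polynomial $f$,
\begin{equation*}
\partial_{u}\big[(u-v)f\big] = (1+X)f.
\end{equation*}
If a new variable $t$ is inserted between $u$ and $v$, then the Leibniz rule gives
\begin{align*}
\partial_{u}\partial_{t}^{2}\big[(u-t)^{2}(t-v)f\big]\big|_{t=u} &= -2\,(2-X)f, \\
\partial_{v}^{2}\partial_{t}\big[(v-t)^{2}(t-u)f\big]\big|_{t=v} &= 2\,(1-2Y)f.
\end{align*}
Thus a procedure can apply $-4T$, where $T = (2-X)(1-2Y)(1+X)$. This needs one extra variable and raises the degree temporarily by at most $3$. With $\Delta = u-v$, the three factors of $T$ act in turn as follows:
\begin{equation*}
\begin{array}{ccccccc}
1 & \mapsto & 1 & \mapsto & 1 & \mapsto & 2, \\
\Delta & \mapsto & 2\Delta & \mapsto & -2\Delta & \mapsto & -2\Delta, \\
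v & \mapsto & v & \mapsto & v+2\Delta & \mapsto & 2u, \\
uv & \mapsto & u^{2}-\Delta^{2} & \mapsto & u^{2}+3\Delta^{2} & \mapsto & 2uv.
\end{array}
\end{equation*}
Since $T$ is linear over polynomials in the other variables, $Tf(u,v) = 2f(v,u)$ whenever $f$ has degree at most one in each of $u$ and $v$. So the order of $u$ and $v$ in the list can be reversed at the cost of a factor $-8$.

Let $U,V$ be the parts of $G$. For each edge, append two new variables to the list, one for each of its ends, and multiply by their difference. The product has degree at most one in each of its $2e$ variables. By $O(e^{2})$ exchanges, make the variables belonging to each vertex consecutive, and then identify them. Up to a sign and a power of $8$, the result is the graph polynomial
\begin{equation*}
\prod_{ab} (t_{a}-t_{b}),
\end{equation*}
where $ab$ runs over the edges, with $a \in U$ and $b \in V$. As in \cite{AT}, its coefficients are found by choosing one end of each edge. A choice produces the monomial $\prod_{a \in U} t_{a} \prod_{b \in V} t_{b}^{\deg b-1}$, which has degree $e$, exactly when the edges whose end in $U$ is chosen form a perfect matching. Every such choice has sign $(-1)^{e-|U|}$. Hence applying $\prod_{a} \partial_{t_{a}} \prod_{b} \partial_{t_{b}}^{\deg b-1}$ gives $\pm \PM(G) \prod_{b} (\deg b-1)!$. There are never more than $2e+1$ variables, and the degree never exceeds $e+3$.
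\end{proof}

Write $\delta_{u}f = (f|_{u=u_{1}}-f|_{u=u_{2}})/(u_{1}-u_{2})$ for the divided difference. It replaces the variable $u$ in the list by two neighboring variables $u_{1},u_{2}$.

\begin{definition}
\label{def:circuit}
A \emph{gate} is one of the following operations on consecutive variables of a polynomial $f$, whose other variables are not shown:
\begin{equation*}
\begin{array}{llcl}
\mathsf{MM}: & f(t_{1},t_{2},t_{3},t_{4}) & \mapsto & (u-v)\,f(u,u,v,v), \\[2pt]
\mathsf{SM}: & f(t_{1},t_{2},t_{3}) & \mapsto & \delta_{u}\big[(u-v)\,f(u,v,v)\big], \\[2pt]
\mathsf{MS}: & f(t_{1},t_{2},t_{3}) & \mapsto & \delta_{v}\big[(v-u)\,f(u,u,v)\big], \\[2pt]
\mathsf{SS}: & f(t_{1},t_{2}) & \mapsto & \delta_{u}\delta_{v}\big[(v-u)\,f(u,v)\big].
\end{array}
\end{equation*}
The old variables are replaced in the list by $(u,v)$, $(u_{1},u_{2},v)$, $(u,v_{1},v_{2})$, and $(u_{1},u_{2},v_{1},v_{2})$, respectively. Thus each half of a gate either \emph{merges} two variables ($\mathsf{M}$) or \emph{splits} one ($\mathsf{S}$). A \emph{circuit of width} $r$ is a sequence of gates, with equally many of types $\mathsf{MM}$ and $\mathsf{SS}$, applied to the polynomial $1$ and a list of $r$ variables. Its result is homogeneous of degree $0$, and this integer is the \emph{value} of the circuit.
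\end{definition}

\begin{lemma}
\label{lem:circuit}
A procedure of size at most $\sigma$ with value $N$ can be converted, in time polynomial in $\sigma$ and its length, into a circuit of width $2\sigma+9$ with value $\pm 2^{j}N$ for some $j \geq 0$.
\end{lemma}

\begin{proof}
We place the variables of the procedure, in their order, among the variables of the circuit, and call them \emph{active}. The other variables are \emph{blank} and are written as $\circ$. A placement is \emph{spaced} if each active variable has a blank neighbor on both sides. After each operation, the placement will be spaced and the two polynomials will agree up to a factor $\pm 2^{j}$. In particular, the polynomial of the circuit will not depend on the blanks.

Each multiplication will use one gate $\mathsf{MM}$, each differentiation will use one gate $\mathsf{SS}$, and these gates are not used otherwise. So when the procedure has $k$ variables and degree $D$, the circuit has $2\sigma+9-2D \geq 2k+9$ variables.

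Since $\delta_{u}(u-v) = 1$, the gate $\mathsf{SM}$ applied to $(\circ,t,t')$ just identifies $t$ with $t'$ and leaves two blanks before the new variable. In particular, it changes $(\circ,t,\circ)$ to $(\circ,\circ,t)$. Likewise, $\mathsf{MS}$ changes $(\circ,t,\circ)$ to $(t,\circ,\circ)$. By these moves, any spaced placement can be changed into any other: bring the active variables to positions $2,4,\ldots,2k$, starting with the first, and then to their targets, starting with the last. As there are at least $2k+9$ variables, we can put nine consecutive blanks in any chosen gap. We now simulate the four operations.

For i), declare the middle one of three consecutive blanks to be active.

For ii), arrange $(\circ,t,\circ,t',\circ)$, move $t$ one place to the right, and apply $\mathsf{SM}$ to $(\circ,t,t')$.

For iv), apply $\mathsf{SS}$ to the last two entries of $(\circ,u,\circ)$. This gives $\delta_{u}f$ with the list $(\circ,u_{1},u_{2},\circ,\circ)$. Applying $\mathsf{SM}$ to the first three entries sets $u_{1} = u_{2}$ and gives $\partial_{u}f$.

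For iii), put nine blanks between the neighboring active variables $t$ and $t'$, and apply $\mathsf{MM}$ to the second through the fifth of them. Now seven variables $t_{1},\ldots,t_{7}$ lie between $t$ and $t'$, and the polynomial depends on them only through a new factor $t_{2}-t_{3}$. On a linear form, $\mathsf{SM}$ changes the three coefficients involved by
\begin{equation*}
(c_{1},c_{2},c_{3}) \mapsto (c_{1},\ c_{1},\ c_{2}+c_{3}-c_{1})
\end{equation*}
and keeps the others. Apply it six times to the coefficients of $t_{1},\ldots,t_{6}$, each time at the underlined places:
\begin{align*}
(0,\underline{1,-1,0},0,0) &\mapsto (0,1,\underline{1,-2,0},0) \mapsto (0,1,1,\underline{1,-3,0}) \mapsto (\underline{0,1,1},1,1,-4) \\
&\mapsto (0,0,\underline{2,1,1},-4) \mapsto (0,\underline{0,2,2},0,-4) \mapsto (0,0,0,4,0,-4).
\end{align*}
The factor has become $4(t_{4}-t_{6})$. If $t_{4}$ and $t_{6}$ are declared active, the placement is spaced. So we may use ii) to identify $t_{4}$ with $t$ and $t_{6}$ with $t'$. Altogether, the polynomial has been multiplied by $4(t-t')$.
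\end{proof}

\begin{definition}
\label{def:program}
A \emph{stack program of width} $r$ starts with a left stack and a right stack that hold $r$ tokens in total, and makes steps $1,\ldots,K$, where $K \geq 2$. Step $i$ acts on the left stack if $i$ is odd and on the right stack if $i$ is even. It pops $\alpha_{i} \geq 0$ tokens and then pushes $\beta_{i} \geq 0$ new ones, and $(\alpha_{i},\beta_{i})$ is its \emph{type}. Define integers $a_{i}$ by
\begin{equation}
\label{eqn:a}
a_{0} = 0, \qquad a_{i-1}+a_{i} = \alpha_{i}+\beta_{i}-2.
\end{equation}
We require that
\begin{enumerate}
\item[i)] $|a_{i}| \leq 1$ for all $i$, and $a_{K} = 0$,
\item[ii)] the first and the last steps have type $(1,1)$, and
\item[iii)] all initial tokens are popped, and $r$ tokens are present at the end.
\end{enumerate}
\end{definition}

Suppose that a token $t$ is pushed at step $i$ and popped at step $j$, where $j = K+1$ if it is never popped. Put $z_{t}^{+} = z_{i}$ and $z_{t}^{-} = z_{j}$, with $z_{K+1} = 0$. The \emph{value} of the program is $\CT \Phi$, where
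\begin{equation*}
\Phi = \frac{\prod_{i=1}^{K} z_{i}\,(z_{i}-z_{i+1})^{a_{i}}}{\prod_{t} (z_{t}^{+}-z_{t}^{-})}.
\end{equation*}
Here $t$ runs over the tokens pushed by the program, and $\Phi$ is expanded in the ratios $\xi_{i} = z_{i+1}/z_{i}$ for $1 \leq i < K$.

\begin{lemma}
\label{lem:program}
A circuit of width $r \geq 2$ can be converted in polynomial time into a stack program of width $r$ which has the same value up to sign. Appending a step of type $(1,1)$ to this program does not change its value.
\end{lemma}

\begin{proof}
Regard the tokens as variables. Let $\Res_{z}$ denote the coefficient of $z^{-1}$ in the expansion in descending powers of $z$. Define $f_{0} = 1$ and
\begin{equation*}
f_{i} = \Res_{z_{i}} \frac{(z_{i}-z_{i+1})^{a_{i}} \, \tilde{f}_{i-1}}{\prod_{t} (z_{i}-t)},
\end{equation*}
where $t$ runs over the tokens pushed at step $i$, and $\tilde{f}_{i-1}$ is $f_{i-1}$ with all tokens popped at step $i$ set equal to $z_{i}$. Then $f_{i}$ is a polynomial in $z_{i+1}$ and the tokens present after step $i$. The substitution $t = z_{t}^{-}$ commutes with all residues taken before $t$ is popped. Hence $\CT \Phi$ is obtained from $f_{K}$ by setting the remaining tokens equal to zero.

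List the tokens by reading the left stack from bottom to top and then the right stack from top to bottom. We call the place between the two stacks the \emph{cut}. For a polynomial $g$,
\begin{equation*}
\Res_{u} \frac{g(u)}{u-t} = g(t) \quad \text{and} \quad \Res_{u} \frac{g(u)}{(u-u_{1})(u-u_{2})} = \delta_{u}g.
\end{equation*}
Suppose that $a_{i-1} = 0$ and that $f_{i-1}$ involves only tokens. Each of the following groups of steps, started at step $i$, restores these two conditions.
\begin{enumerate}
\item[a)] A \emph{pause} is one step of type $(1,1)$. Here $a_{i} = 0$, and the step only renames a variable.
\item[b)] A \emph{shift} is a step of type $(1,0)$ followed by one of type $(0,1)$. Here $a_{i} = -1$ and $a_{i+1} = 0$. The popped token is renamed $z_{i}$, then $z_{i+1}$, and then becomes the pushed token. So the polynomial is unchanged, and the cut moves by one place.
\item[c)] For two steps, each of type $(2,1)$ or $(1,2)$, we have $a_{i} = 1$ and $a_{i+1} = 0$. Up to sign, they apply a gate whose halves lie on the two sides of the cut. The variables $z_{i},z_{i+1}$ play the roles of $u,v$ in some order, type $(2,1)$ merges, and type $(1,2)$ splits.
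\end{enumerate}
Start with one token on the left and $r-1$ on the right. A pause, $r-2$ shifts of a token from right to left, and another pause pop all the initial tokens. Then, for each gate of the circuit, shift the cut to the required place and use c), inserting a pause whenever the next step is due on the wrong stack. End with a pause. The cut is never at an end of the list, so pauses are always possible.
\end{proof}

The last step is the reason for working modulo a prime. In \eqref{eqn:ct}, the factors $z+w$ can occur only with non-negative exponents, whereas a shift needs the exponent $-1$. We replace it by $p-1$.

\begin{lemma}
\label{lem:state}
Given a stack program of width $r \geq 2$ and a prime $p > r$, one can construct, in time polynomial in $K$ and $p$, a lateral state $C \in \Cat(m,n)$ with
\begin{equation*}
m = \sum_{i=1}^{K-1} (p+a_{i}), \qquad n = p+r-2, \qquad C(1) \equiv \pm \CT \Phi \pmod{p}.
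\end{equation*}
\end{lemma}

\begin{proof}
Define blocks
\begin{equation*}
B_{1} = \op^{p}, \qquad B_{i} = \cl^{\,p-1+\alpha_{i}} \, \op^{\,p-1+\beta_{i}} \quad \text{for}\ 1 < i < K, \qquad B_{K} = \cl^{p}.
\end{equation*}
Take $B_{1}B_{3}B_{5}\cdots$ as the left word and $B_{2}B_{4}B_{6}\cdots$ as the right word. By \eqref{eqn:a}, the length of $B_{i}$ is $(p+a_{i-1})+(p+a_{i})$ for $1 < i < K$. Since $a_{1} = a_{K-1} = 0$, the lengths of $B_{1}$ and $B_{K}$ are $p+a_{1}$ and $p+a_{K-1}$. Therefore both words have length $m$, and the rows fall into consecutive groups, the $i$-th of which consists of $p+a_{i}$ rows shared by $B_{i}$ and $B_{i+1}$. Since $\sum \alpha_{i} = \sum \beta_{i}$, the two letters occur equally often. So the words define a lateral state $C$.

For $i \leq K-2$, the last $p-1$ letters of $B_{i}$ are matched with the first $p-1$ letters of $B_{i+2}$. The first $p-1$ letters of $B_{2}$ and the last $p-1$ letters of $B_{K-1}$ are unmatched. The remaining letters record all pops and pushes of the program, except for the pop at step $1$ and the push at step $K$. Hence each token pushed before step $K$ gives one lower arc. This arc starts in the block where the token is pushed, and ends in the block where it is popped, or on the bottom if it is never popped. The number of unmatched letters $\cl$ is $n = (p-1)+(r-1)$.

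Apply Theorem~\ref{thm:ct} with $A = 1$, writing the variable of $B_{i}$ as $z_{i}$ for odd $i$ and as $-z_{i}$ for even $i$. We obtain
\begin{equation*}
C(1) = \pm \CT \left[ \frac{\prod_{i=1}^{K-1} (z_{i}-z_{i+1})^{p+a_{i}}}{\prod_{i=1}^{K-2} (z_{i}-z_{i+2})^{p-1}(1-z_{i+2}/z_{i})} \cdot \frac{1}{z_{K-1}^{\,p-1}} \cdot \frac{z_{K}}{\prod_{t} (z_{t}^{+}-z_{t}^{-})} \right],
\end{equation*}
where the factor $z_{K}$ cancels the contribution of the token pushed at step $K$. The expansion here is in the ratios $z_{i+2}/z_{i} = \xi_{i}\xi_{i+1}$, so it agrees with the expansion in the $\xi_{i}$. Thus, with $\xi_{K} = 0$,
\begin{equation*}
C(1) = \pm \CT\big(\Psi^{p}\,\Phi\big), \quad \text{where} \quad \Psi = \prod_{i=1}^{K-1} \frac{z_{i}-z_{i+1}}{z_{i}-z_{i+2}} = \prod_{i=1}^{K-1} \frac{1-\xi_{i}}{1-\xi_{i}\xi_{i+1}}.
\end{equation*}

Put $D_{i} = \sum_{j \leq i} (1+a_{j}-\beta_{j})$. By \eqref{eqn:a}, the number of tokens after step $i$ is
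\begin{equation*}
r + \sum_{j \leq i} (\beta_{j}-\alpha_{j}) = r-2D_{i}+a_{i}.
\end{equation*}
It follows that $D_{K} = 0$ and that $D_{i} \leq (r+1)/2 < p$ for all $i$. Taking the leading variable out of each factor of $\Phi$, we see that $\Phi$ is $\prod_{i<K} \xi_{i}^{-D_{i}}$ times a power series in $\xi_{1},\ldots,\xi_{K-1}$ with integer coefficients. So every exponent of every $\xi_{i}$ in $\Phi$ is greater than $-p$. On the other hand, modulo $p$, the series $\Psi^{p}$ is a power series in $\xi_{1}^{p},\ldots,\xi_{K-1}^{p}$ with constant term $1$. None of its other terms can contribute to the constant term of the product, and so $\CT(\Psi^{p}\,\Phi) \equiv \CT \Phi \pmod{p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Lemmas~\ref{lem:procedure}, \ref{lem:circuit}, and \ref{lem:program} give a stack program of width $r = 2(3e+4)+9 = 6e+17$ with value $\pm 2^{j}\theta_{0} \PM(G)$. The prime $p$ does not divide $2^{j}\theta_{0}$. Now apply Lemma~\ref{lem:state}. Appending a pause to the program increases $m$ by the odd number $p$, so $m$ can be made even.
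\end{proof}

\section{Dichotomy Theorem}
\label{s:dich}

In this section, we classify the problem of computing $C(A)$ by the sides on which returns may occur. For a set $\mathcal{S}$ of sides of the rectangle, let $\Cat_{\mathcal{S}}$ be the class of all Catalan states, of all sizes, whose returns lie only on sides in $\mathcal{S}$.

\begin{theorem}[Dichotomy Theorem]
\label{thm:dich}
Let $\mathcal{S}$ be a set of sides.
\begin{enumerate}
\item[i)] If $\mathcal{S}$ contains no two opposite sides, then the Laurent polynomial $C(A)$ can be computed in polynomial time for $C \in \Cat_{\mathcal{S}}$.
\item[ii)] If $\mathcal{S}$ contains two opposite sides, then for every algebraic number $\omega \neq 0$, evaluating $C(\omega)$ for $C \in \Cat_{\mathcal{S}}$ is $\SP$-hard.
\end{enumerate}
Moreover, evaluating $C(\omega)$ is $\SP$-hard for lateral states with $m$ and $n$ even.
\end{theorem}

Part i) comes from the following formula.

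\begin{lemma}
\label{lem:easy}
Let $C \in \Cat(m,n)$ have neither top nor right returns. List its lower arcs $c_{1},\ldots,c_{m}$ by increasing $\lambda$, and put $b(c_{t}) = \min\{\lambda(c_{t}),m\}-t$. For $0 \leq j \leq m$, define
\begin{equation*}
P_{c}(j) = \sum_{j \leq i \leq b(c)} q^{i} \prod_{c'} P_{c'}(i),
\end{equation*}
where $c'$ runs over the children of $c$. Then $C(A) = A^{\eta(C)} \prod_{c} P_{c}(0)$, where $c$ runs over the roots of the forest of lower arcs.
\end{lemma}

\begin{proof}
Suppose that a lower arc $c$ has an end $y'_{k}$. Since there are no right returns, the points $y'_{k+1},\ldots,y'_{m}$ are ends of $m-k$ distinct arcs inside $c$. So $\tau(c) \leq k$ holds for every bijection $\tau$ to $\{1,\ldots,m\}$ that increases from parents to children. Therefore the set of schedules does not change if $d(c_{t})$ is replaced by $d_{t} = \min\{\lambda(c_{t}),m\}$. These numbers weakly increase with $t$. By Lemmas~\ref{lem:schedule} and \ref{lem:code}, $A^{-\eta(C)}C(A)$ is the sum of $q^{\sum \kappa(c)}$ over all labelings with $0 \leq \kappa(c) \leq b(c)$ that weakly increase from parents to children. By induction, $P_{c}(j)$ is the same sum for the subtree with root $c$, restricted to $\kappa(c) \geq j$.
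\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
For i), after reflections we may assume that $C$ has neither top nor right returns. Lemma~\ref{lem:easy} involves $m(m+1)$ polynomials of degree at most $m^{2}$, with coefficients at most $m^{m}$. They can be computed in polynomial time, starting from the leaves.

For ii), after a rotation we may assume that $\mathcal{S}$ contains the left and right sides. So it suffices to prove the last assertion of the theorem.

Let first $\omega = 1$, and let $G$ be a bipartite graph with $e$ edges. We may assume that $G$ is as in Theorem~\ref{thm:univ}, since otherwise $\PM(G)$ is obvious. By Chebyshev's estimates, there is an absolute constant $c_{0}$ such that the product of the primes $p$ with $6e+17 < p \leq c_{0}e$ exceeds $2^{e}$. For each such $p$, Theorem~\ref{thm:univ} gives a lateral state $C$, with $m$ and $n$ even, such that $C(1)$ determines $\PM(G)$ modulo $p$. Since $0 \leq \PM(G) \leq 2^{e}$, the Chinese Remainder Theorem recovers $\PM(G)$. Hardness follows from Theorem~\ref{thm:valiant}.

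Now let $\omega$ be arbitrary, and let $\mu \in \mathbb{Z}[x]$ be its primitive minimal polynomial, of degree $d$. We show how to compute $C(1)$ from evaluations at $\omega$. Let $p$ be a prime dividing neither the leading nor the constant coefficient of $\mu$, and let $\mathbb{Z}_{(p)}$ be the ring of fractions with denominators prime to $p$. The ring $\mathbb{Z}_{(p)}[\omega] \cong \mathbb{Z}_{(p)}[x]/(\mu)$ contains $\omega^{-1}$ and has basis $1,\omega,\ldots,\omega^{d-1}$. An irreducible factor of $\mu$ modulo $p$ gives a homomorphism from this ring onto a field with at most $p^{d}$ elements. The image of $\omega^{4}$ has some order $\ell < p^{d}$. As $d$ is fixed, the factor and $\ell$ can be found by exhaustive search in time polynomial in $p$. By Corollary~\ref{cor:cable}, the image of $C^{(\ell)}(\omega)$ determines $C(1)$ modulo $p$. The state $C^{(\ell)}$ is lateral, and its dimensions are even if those of $C$ are. By Lemma~\ref{lem:schedule}, $0 \leq C(1) \leq m!$, so primes $p = O(m \log m)$ suffice to recover $C(1)$.
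\end{proof}

\begin{remark}
By Lemma~\ref{lem:schedule}, $C(1)$ counts schedules, so its computation for lateral states is $\SP$-complete. Lateral states are among those to which $\Theta_{A}$-state expansions reduce the general problem. Thus the difficulty is already present in the plucking polynomials of \cite{DP}.
\end{remark}

The formulas for $L(m,3)$ in \cite{DW2} suggest keeping $n$ small and letting $m$ grow. The Universality Theorem shows how far this can go.

\begin{corollary}
\label{cor:eth}
For all $C \in \Cat(m,n)$, the coefficient $C(A)$ can be computed in time $8^{n}(m+n)^{O(1)}$. Under $\#\mathsf{ETH}$, no algorithm computes $C(1)$ in time $2^{o(n)}(m+n)^{O(1)}$, even for lateral states.
\end{corollary}

\begin{proof}
Iterate \eqref{eqn:row}, computing the coefficient of each state that occurs only once. Read the boundary counterclockwise from the top left corner. A Catalan state is determined by knowing which points are first ends of their arcs, and deleting arcs does not change this property for the remaining points. So a state in $\Cat(m',n')$ that occurs is determined by $C$ and by this property for its $2n'$ top and bottom points. Hence $O((m+1)4^{n})$ states occur, and each requires at most $2^{n}$ terms.

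For the lower bound, the reduction in the proof of Theorem~\ref{thm:dich} for $\omega = 1$ uses $O(e)$ states with $n = O(e)$ and $m = e^{O(1)}$. An algorithm as in the statement would compute $\PM(G)$ in time $2^{o(e)}$, contrary to Theorem~\ref{thm:eth}.
\end{proof}

We end this section with an application to representation theory. Let $v \in \mathbb{C}^{\times}$ not be a root of unity. To a chord $ij$ with integer ends $i < j$, attach the evaluation module $W_{ij}$ of $U_{v}(\widehat{\mathfrak{sl}}_{2})$ with string $\{v^{2h} \mid i < h < j\}$. By results of V.~Chari and A.~Pressley \cite[Section~4]{CP}, a tensor product of such modules is simple exactly when no two of the chords cross, and it then determines its non-trivial factors. For crossing chords, the Grothendieck ring has the relation
\begin{equation}
\label{eqn:ptolemy}
[W_{ik}][W_{jl}] = [W_{ij}][W_{kl}] + [W_{il}][W_{jk}], \qquad i < j < k < l.
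\end{equation}

\begin{corollary}
Computing the multiplicity of a simple module as a composition factor of a tensor product of two finite-dimensional simple $U_{v}(\widehat{\mathfrak{sl}}_{2})$-modules is $\SP$-hard, even if all three are given by lists of chords written in unary.
\end{corollary}

\begin{proof}
Number the ends of $L(m,n)$ cyclically and place them on a circle. At $A = 1$, crossing changes have no effect in the skein module, so every chord diagram defines an element of it. Smoothing one crossing of a chord diagram gives arcs without self-crossings, which can be put at different heights and straightened. Thus chord diagrams satisfy \eqref{eqn:ptolemy}. Both terms on the right have fewer crossings, so repeated use of this relation gives the same expansion in the skein module and in the Grothendieck ring.

The vertical and the horizontal strands of $L(m,n)$ define two simple modules. Distinct Catalan states define distinct simple modules, because the chords with $j = i+1$ are determined by the others. Therefore $C(1)$ is a multiplicity of the stated kind.
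\end{proof}

\section{Product of Curves}
\label{s:curves}

We return to the problem that led to lattice crossings. Let $\Sigma$ be an oriented surface, given as a disk $D$ with $k \geq 1$ bands attached. Isotopy classes of multicurves without trivial components form a basis of its KBSA \cite{Prz}. A crossingless diagram is \emph{normal} if it meets each band in strands running along it, and meets $D$ in arcs none of which has both ends on the same end of a band. Each basis element has a unique normal diagram, which is how we encode it. The \emph{weight} of a diagram is its total number of strands in the bands.

\begin{theorem}
\label{thm:curves}
Let $\omega \neq 0$ be an algebraic number.
\begin{enumerate}
\item[i)] Given a planar surface $\Sigma$, simple closed curves $\gamma_{1},\gamma_{2}$, and a multicurve $\gamma$ on $\Sigma$, it is $\SP$-hard to evaluate the coefficient of $\gamma$ in $\gamma_{1}\gamma_{2}$ at $A = \omega$.
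\item[ii)] On a disk with $k$ bands, the product of two multicurves of total weight $N$ can be computed in time $(N+2)^{O(k)}$.
\end{enumerate}
\end{theorem}

Part i) rules out a product-to-sum formula that applies to all surfaces and gives each coefficient in polynomial time, unless $\mathsf{FP} = \SP$. Part ii) extends the polynomial bound of \cite{WW} to every fixed surface with boundary, so the surface in i) has to vary. In particular, the local problem for $L(m,n)$ is harder than multiplication on any one such surface, unless $\mathsf{FP} = \SP$.

\begin{proof}
For i), let $m,n$ be even and positive, and draw $L(m,n)$ in a disk $R \subset S^{2}$. Outside $R$, join $y_{2i-1}$ to $y_{2i}$ for $1 \leq i \leq m/2$, join $y'_{2i}$ to $y'_{2i+1}$ for $1 \leq i < m/2$, and join $y'_{1}$ to $y'_{m}$. Do the same with the top and bottom points, keeping all these arcs disjoint. The vertical strands close up to a simple closed curve $\gamma_{1}$, and the horizontal strands to a simple closed curve $\gamma_{2}$. Let $\Sigma$ be $S^{2}$ with a small hole in each of the $2(m+n)$ gaps between consecutive marked points of $\partial R$. What remains of $\partial R$ is a union of disjoint segments. These segments cut $\Sigma$ into two disks, so all but one of them serve as the cross-sections of the bands. Closing up a Catalan state $C$ in the same way gives a multicurve $\widehat{C}$, and
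\begin{equation}
\label{eqn:closure}
\gamma_{1}\gamma_{2} = \sum_{C \in \Cat(m,n)} C(A) \, \widehat{C}.
\end{equation}

Each $\widehat{C}$ crosses each segment exactly once. Its components cross disjoint non-empty sets of segments, so they represent distinct non-zero classes in $H_{1}(\Sigma;\mathbb{Z}/2)$. Thus $\widehat{C}$ is a basis element with no parallel components.

Join two holes by an arc $\zeta \subset R$ that meets each arc of $C$ at most once. The boundary of a bigon between $\zeta$ and $\widehat{C}$ would cross each segment an even number of times, hence not at all. It would then lie in $R$, which is impossible by the choice of $\zeta$. By the bigon criterion \cite[Section~1.2]{FM}, the geometric intersection number of $\widehat{C}$ with $\zeta$ is the number of arcs of $C$ that separate the two holes. These numbers determine $C$. So the basis elements in \eqref{eqn:closure} are distinct, the coefficient of $\widehat{C}$ is $C(A)$, and i) follows from Theorem~\ref{thm:dich}.

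For ii), we also allow normal diagrams to contain one arc with ends $P,Q \in \partial D \cap \partial\Sigma$. Such a diagram is determined by the numbers of arcs in $D$ joining each pair among $P$, $Q$, and the ends of the bands. The pairs that occur form a non-crossing graph. There are $2^{O(k)}$ such graphs, each with $O(k)$ edges, so there are $(N+2)^{O(k)}$ normal diagrams of weight at most $N$. A crossingless diagram that runs along the bands can be made normal in polynomial time, by pulling returning arcs through the bands and deleting trivial circles. This never increases the number of strands in any band.

It suffices to multiply a linear combination of multicurves by one simple closed curve $\gamma$, placed on top. Push a point of $\gamma$ to $\partial D \cap \partial\Sigma$ and cut it there, to get a simple arc from $P$ to a nearby point $P'$. This arc is homotopic, relative to its ends, to a sequence of $O(kN)$ paths which do not pass through $P$, each of which runs
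\begin{enumerate}
\item[a)] along $\partial D \cap \partial\Sigma$,
\item[b)] along a side of a band, or
\item[c)] across an end of a band.
\end{enumerate}
The number of paths of type b) is the weight of $\gamma$. Add to each multicurve a short arc from $P$ to a moving end $Q$. Lay the paths on top one after another, attaching each of them at $Q$, and finally join $Q = P'$ to $P$. The new component is ascending and is homotopic to $\gamma$ as a loop based on the boundary. So it is isotopic to $\gamma$ up to framing. The framing factor is found by carrying out the same computation for the empty multicurve.

We keep the result as a linear combination of normal diagrams. Paths of types a) and b) create no crossings, and a path of type b) adds one to the weight. For a path of type c), regard the band as two parallel bands, one behind $Q$ and one ahead of it, with $Q$ on the boundary between them. At first the band behind is empty. In every term in which the band ahead is not empty, pass $Q$ over the first strand of that band. This transfers the strand to the band behind and creates one crossing. Smooth it, make both diagrams normal, and collect equal terms. After at most $N$ such rounds, the band ahead is empty in all terms, and we discard it.

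Altogether, there are polynomially many rounds in $k$ and $N$. Each involves only normal diagrams of weight at most $N$ on a disk with at most $k+1$ bands. A round smooths at most one crossing and deletes $O(N)$ circles in each term, so the coefficients have polynomial size. This proves ii).
\end{proof}

\begin{remark}
The multicurves in \eqref{eqn:closure} have no parallel components. They therefore also belong to the bases obtained by threading Chebyshev polynomials of the first or the second kind. So Theorem~\ref{thm:curves}(i) holds for the bracelets basis, in which the formula of \cite{FG} is written, and for the bands basis.
\end{remark}

\end{document}
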